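\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[vmargin=3cm,hmargin=3cm]{geometry}

\title[Feng-Rao numbers of complete intersection semigroups]{Feng-Rao numbers for codes coming from complete intersection semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\Ap}{\operatorname{Ap}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{abstract}
We give a formula for the second Feng-Rao number of every complete intersection numerical semigroup: it is either the multiplicity $m$ or the size of the Ap\'ery set of a difference of two minimal generators. For every $r$ we prove that the $r^{th}$ Feng-Rao number differs from the $r^{th}$ element of the semigroup by at most $(\sqrt m-1)^2$, and that this bound is sharp. For semigroups of plane branches and for generalized Hermitian semigroups the two numbers agree for all $r$. These results bound the whole weight hierarchy of the associated one-point algebraic geometry codes.
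\end{abstract}

\maketitle

\section*{Introduction}

The generalized Hamming weights of a one-point algebraic geometry code (AG code) can be bounded from below using only a Weierstrass semigroup. This is due to Feng and Rao \cite{FR} for the minimum distance and to Heijnen and Pellikaan \cite{HP} for the higher weights. The asymptotic behavior of each of these bounds is governed by a single constant, and these constants are the subject of this paper.

Let $\Gamma=\{\rho_1=0<\rho_2<\cdots\}$ be a numerical semigroup with genus $g$, conductor $c$ and multiplicity $m=\rho_2$; our general reference is \cite{RG}. Write $\D(a_1,\ldots,a_r)$ for the set of those $s\in\Gamma$ such that $a_i-s\in\Gamma$ for some $i$. The $r^{th}$ \emph{Feng-Rao distance} is
\[
\delta^r_{FR}(a)=\min\{\#\D(a_1,\ldots,a_r)\mid a\le a_1<\cdots<a_r,\ a_i\in\Gamma\}.
\]
Farr\'an and Munuera \cite{FM} proved that there is a constant $\E(\Gamma,r)\le\rho_r$, the $r^{th}$ \emph{Feng-Rao number}, such that
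\begin{equation}\label{eq:FM}
\delta^r_{FR}(a)\ge a+1-2g+\E(\Gamma,r)\quad\text{for }a\ge c,\text{ with equality for }a\ge 2c-1.
\end{equation}
In terms of the Ap\'ery sets $\Ap(\Gamma,z)=\Gamma\setminus(z+\Gamma)$, one has by \cite{FM,DFGL2}
\begin{equation}\label{eq:E2}
\E(\Gamma,2)=\min\{\#\Ap(\Gamma,z)\mid z\in\Z,\ z>0\}.
\end{equation}

All Feng-Rao numbers are known for semigroups generated by intervals \cite{DFGL1} and for semigroups with two generators, where $\E(\Gamma,r)=\rho_r$ \cite{DFGL2}. Relative Feng-Rao distances in the two generated case are studied in \cite{CGLMS}, and lower bounds for $\E(\Gamma,r)$ in terms of the intervals of gaps are given in \cite{BLV}. The second Feng-Rao number has been computed for inductive semigroups \cite{FG} and for Arf semigroups \cite{FGH}.

The work closest to this paper is that of Farr\'an, Garc\'{\i}a-S\'anchez, Heredia and Leamer \cite{FGHL}. By describing the Ap\'ery sets of a gluing, they proved that $\E(\Gamma,2)=m$ when $\Gamma$ is telescopic, that is, free for the increasing arrangement of its generators. They also treated some other gluings, among them the Suzuki semigroups. Their examples $\langle4,5,6\rangle$ and $\langle6,10,11\rangle$ show that the equality $\E(\Gamma,r)=\rho_r$ extends neither to all complete intersections when $r=2$, nor to all telescopic semigroups when $r=3$.

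Here we remove the telescopic hypothesis and also deal with every $r$. Let $\Gamma$ be any complete intersection numerical semigroup, with minimal generators $n_1<\cdots<n_e$. We prove in Theorem~\ref{thm:second} that
\[
\E(\Gamma,2)=\min\Big(\{n_1\}\cup\big\{\,n_j-\#\big(\Ap(\Gamma,n_i)\cap\Ap(\Gamma,n_j)\big)\ \big|\ i<j\,\big\}\Big),
\]
and we obtain the sharp inequality $\E(\Gamma,2)\ge m/2+1$ for $\Gamma\ne\N$. In Theorem~\ref{thm:all} we show that
\[
\rho_r-(\sqrt m-1)^2\le\E(\Gamma,r)\le\rho_r\quad\text{for all }r.
\]
For every square $m$ there is a free semigroup attaining the lower bound, and even for telescopic semigroups the quotient $(\rho_r-\E(\Gamma,r))/m$ comes arbitrarily close to $1$. We do not have an exact formula for $r\ge3$ that covers all complete intersections. However, Theorem~\ref{thm:large} determines all Feng-Rao numbers of $d\Gamma_1+n\N$ from those of an arbitrary numerical semigroup $\Gamma_1$, as soon as $n$ passes an explicit threshold. It gives $\E(\Gamma,r)=\rho_r$ for all $r$ for semigroups of plane branches and for generalized Hermitian semigroups.

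The right-hand side of \eqref{eq:E2} is also the gonality, defined through torsion-free sheaves, of the unicuspidal monomial curve with semigroup $\Gamma$; see \cite{FGMS,FGS}, where gonalities three and four are classified. In this language Theorem~\ref{thm:second} says that the gonality is computed by a coordinate function or by a quotient of two of them. It is thus an analogue of the theorems of Basili \cite{Bas}, Lazarsfeld \cite{Laz} and Hotchkiss, Lau and Ullery \cite{HLU} on smooth complete intersection curves. Our proofs are combinatorial and do not use those results.

Section~\ref{sec:gluings} contains an inequality for the sizes of Ap\'ery sets in a gluing. We use it in Section~\ref{sec:second} to compute the second Feng-Rao number. Section~\ref{sec:higher} treats the higher Feng-Rao numbers and is independent of Section~\ref{sec:second}. Section~\ref{sec:examples} gives explicit computations and the examples that prove sharpness, and Section~\ref{sec:codes} returns to codes.

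\section{Gluings and the size of Ap\'ery sets}\label{sec:gluings}

Fix a numerical semigroup $\Gamma$. We write $t_+=\max\{t,0\}$, and $\Av X$ for the mean of a random variable $X$. For $x\in\Z$ put
\[
A(x)=\#\Ap(\Gamma,x),\qquad B(x)=A(-x).
\]
By \cite[Lemma 1]{FGHL} we have $A(x)=x+B(x)$, and $B(x)=0$ if and only if $x\in\Gamma$.

\begin{lem}\label{lem:super}
Let $x\in\Z$ and $s,t\in\Gamma$.
\begin{enumerate}[(a)]
\item $A(x+s)+A(x+t)\le A(x)+A(x+s+t)$, and the same holds for $B$.
\item $A(s-t)=s-\#(\Ap(\Gamma,s)\cap\Ap(\Gamma,t))$.
\end{enumerate}
\end{lem}

\begin{proof}
The complement of $x+s+\Gamma$ in $x+\Gamma$ is $x+\Ap(\Gamma,s)$. Hence
\[
A(x+s)-A(x)=\#\{w\in\Ap(\Gamma,s)\mid x+w\in\Gamma\}.
\]
This number does not decrease when $x$ is replaced by $x+t$, which gives (a) for $A$. The function $B$ differs from $A$ by a linear function. For (b) take $x=-t$.
\end{proof}

It is convenient to describe gluings without dividing by common factors. Let $S_1$ and $S_2$ be nonzero submonoids of $\N$, generating the groups $G_1$ and $G_2$, and write $G_1\cap G_2=L\Z$ with $L>0$. We say that $S=S_1+S_2$ is a \emph{gluing at $L$} if $L$ belongs to both $S_1$ and $S_2$ and is a minimal generator of neither. The usual gluing $a_1\Gamma_1+a_2\Gamma_2$ corresponds to $S_i=a_i\Gamma_i$ and $L=a_1a_2$. We write $G=G(S)$ for the group generated by $S$. The set $\Omega=S_2\setminus(L+S_2)$ is a system of representatives of $G_2/L\Z\cong G/G_1$, and since $L\in S_1$ we have
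\begin{equation}\label{eq:dec}
S=\bigsqcup\nolimits_{\omega\in\Omega}(\omega+S_1).
\end{equation}
In particular $S\cap G_1=S_1$, and likewise $S\cap G_2=S_2$.

By Delorme's theorem \cite{Del} (see also \cite{RG}), a numerical semigroup is a complete intersection if and only if it is obtained from cyclic monoids $n\N$ by successive gluings. For the rest of this section and in the next one, $\Gamma$ is a complete intersection and one such construction is fixed. We call the monoids that occur in it, including $\Gamma$, the \emph{components} of $\Gamma$. Every component satisfies $S=\Gamma\cap G(S)$. For a noncyclic component we use the notation $S_i$, $G_i$, $L$, $\Omega$ as above, and we abbreviate
\[
t'=L-t.
\]
The roles of $S_1$ and $S_2$ can always be exchanged.

The next lemma is an averaged form of \cite[Lemma 6]{FGHL}.

\begin{lem}\label{lem:average}
Let $S=S_1+S_2$ be a component and $w\in G_2$. There is a random variable $K$, taking finitely many integer values, such that $A(p+w)=\Av A(p+KL)$ for all $p\in G_1$.
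\end{lem}

\begin{proof}
For a component $T$ and $x\in G(T)$ let $A_T(x)=\gcd(T)\cdot\#(T\setminus(x+T))$. Write $w+\omega=\omega^*+K(\omega)L$ with $\omega^*\in\Omega$, so that $\omega\mapsto\omega^*$ permutes $\Omega$. By \eqref{eq:dec},
\[
\#\big(S\setminus(p+w+S)\big)=\sum\nolimits_{\omega\in\Omega}\#\big(S_1\setminus(p+K(\omega)L+S_1)\big).
\]
As $\#\Omega=\gcd(S_1)/\gcd(S)$, this says that $A_S(p+w)=\Av A_{S_1}(p+KL)$ when $\omega$ is uniform in $\Omega$. For $w=0$ we get $A_S=A_{S_1}$ on $G_1$, and symmetrically $A_S=A_{S_2}$ on $G_2$. Descending from $\Gamma$, we see that every $A_T$ is a restriction of $A$.
\end{proof}

\begin{prop}\label{prop:key}
Let $S=S_1+S_2$ be a component, and let $u\in G_1$ and $w\in G_2$ with $0\le w\le L$. If $0\le\lambda\le B(w)$ and $0\le\mu\le B(w')$, then
\begin{equation}\label{eq:key}
L\,B(L-u-w)\ge wA(u)+w'B(u')+\lambda\big(A(u)-2B(u')\big)+\mu\big(A(u')-2B(u)\big).
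\end{equation}
If $w,w'\in\Gamma$, then
\begin{equation}\label{eq:equal}
L\,B(L-u-w)=wA(u)+w'B(u').
\end{equation}
\end{prop}

\begin{proof}
Take $K$ as in Lemma~\ref{lem:average}. For $p=jL$ the lemma gives $A(w+jL)=L\Av(K+j)_+$. Taking $j$ large, $j=0$ and $j=-1$, we find
\[
L\Av K=w,\qquad L\Av(-K)_+=B(w),\qquad L\Av(K-1)_+=B(w').
\]
Let $f(k)=A(u+(k-1)L)$. Then $B(L-u-w)=\Av f(K)$, $f(0)=B(u')$ and $f(1)=A(u)$. If $w,w'\in\Gamma$, then $K$ takes values in $\{0,1\}$, and \eqref{eq:equal} follows.

In general the numbers $\Delta_k=f(k+1)-2f(k)+f(k-1)$ are nonnegative by Lemma~\ref{lem:super}. Hence for every integer $k$,
\[
f(k)\ge kf(1)+(1-k)f(0)+(-k)_+\Delta_0+(k-1)_+\Delta_1.
\]
Averaging gives $L\,B(L-u-w)\ge wA(u)+w'B(u')+\lambda\Delta_0+\mu\Delta_1$. Finally, we have $\Delta_0\ge A(u)-2B(u')$ and $\Delta_1=B(u+L)-2B(u)+B(u-L)\ge A(u')-2B(u)$.
\end{proof}

Let $x\in G\setminus(G_1\cup G_2)$ be positive. We can write $x=x_1+x_2$ with $x_i\in G_i$, $0<x_2<L$ and $x_1\ne0$. According to the sign of $x_1$, the element $x$ is of one of two types:
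\begin{itemize}
\item \emph{type I:} $x=x_1+x_2$ with $x_1\in G_1$ and $x_2\in G_2$ positive;
\item \emph{type II:} $x=L-u-w$ with $u\in G_1$ and $w\in G_2$ positive.
\end{itemize}
For $x\le L$ of type I, inequality \eqref{eq:key} with $u=-x_1$, $w=L-x_2$ and $\lambda=0$ yields
\begin{equation}\label{eq:sum}
L\,B(x)\ge(L-x_2)B(x_1)+\mu\big(L-x_1-2B(x_1)\big)\quad\text{for }0\le\mu\le B(x_2).
\end{equation}

\section{The second Feng-Rao number for complete intersections}\label{sec:second}

Throughout the lemmas of this section and the proof of Theorem~\ref{thm:second}, \emph{we take $E=\E(\Gamma,2)$ as the unit of length}. That is, we replace $\Z$, $\Gamma$ and the components by their images under $x\mapsto x/E$, and $A(x)$ by $A(Ex)/E$. The identity $A(x)=x+B(x)$, Lemma~\ref{lem:super}(a) and formulas \eqref{eq:key}--\eqref{eq:sum} are homogeneous, so they remain valid. By \eqref{eq:E2} we now have
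\[
A(x)\ge1\quad\text{and}\quad B(x)\ge1-x\qquad\text{for all }x>0.
\]
In particular the nonzero elements of $\Gamma$ are at least $1$. A \emph{gap} is a positive element of $G(\Gamma)$ outside $\Gamma$. The group of a cyclic component contains no gaps, which starts all the inductions below.

\begin{lem}\label{lem:three}
Let $S=S_1+S_2$ be a component.
\begin{enumerate}[(a)]
\item If $u,u'\in S_1$, $w,w'\in S_2$ and $0<u<w<L$, then $B(L-u-w)=uw/L\le w-1$.
\item $L\ge3$.
\end{enumerate}
\end{lem}

\begin{proof}
The equality in (a) is \eqref{eq:equal}. The same formula with $u'$ in place of $u$ gives
\[
1\le A(w-u)=B(L-u'-w)=u'w/L=w-uw/L.
\]
Since $L$ is not a minimal generator of $S_1$ or $S_2$, there are $u,w\in(0,L/2]$ with $u,u'\in S_1$ and $w,w'\in S_2$. They are distinct because $G_1\cap G_2=L\Z$, say $u<w$. Then $1\le u'w/L\le(L-1)/2$.
\end{proof}

For $t>0$ set
\[
\varphi(t)=\max\Big\{0,\ 1-t,\ \frac{3-t}5\Big\}.
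\]
Since $L\ge3$, we have $2\varphi(t)\le t'$ for $0<t<L$. Thus for $x=L-u-w$ of type II, inequality \eqref{eq:key} with $\mu=0$ gives
\begin{equation}\label{eq:prod}
L\,B(x)\ge(w+\lambda)A(u)\quad\text{for }0\le\lambda\le\min\{B(w),\varphi(w)\}.
\end{equation}
In this situation $u'=x+w$ and $w'=x+u$, so that
\begin{equation}\label{eq:id}
w'(3-u')=(3-x)L-w(3+u).
\end{equation}

\begin{lem}\label{lem:gap}
Every gap $x$ satisfies $B(x)\ge\varphi(x)$.
\end{lem}

\begin{proof}
We have to show that $5B(x)\ge3-x$, and we may assume $x<3$. We prove this for the gaps in $G(S)$ by induction on the component $S$. So let $S=S_1+S_2$ and $x\notin G_1\cup G_2$.

If $x=x_1+x_2$ is of type I, one of the summands is a gap, say $x_1$. By \eqref{eq:sum} with $\mu=0$,
\[
5B(x)\ge(1-x_2/3)(3-x_1)\ge3-x.
\]

Let $x=L-u-w$ be of type II and put $Q=L\,B(x)$. We need $5Q\ge(3-x)L$. Note that $(3-x)L\le3(u+w)$, because $L\ge3$. If $u,w<3/4$, then \eqref{eq:prod} with $\lambda=1-w$ gives $5Q\ge5>3(u+w)$. Suppose this is not the case and that one of $u,w$ is a gap. By symmetry we may then assume that $u$ is a gap and $w\ge3/4$. By induction,
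\[
5Q\ge5wA(u)\ge w(3+4u)\ge3(u+w).
\]

Now let $u,w\in\Gamma$. If one of $u',w'$ is a gap, say $u'$, then \eqref{eq:key}, induction and \eqref{eq:id} give
\[
5Q\ge5uw+w'(3-u')=(3-x)L+w(4u-3)\ge(3-x)L.
\]
Finally let $u,w,u',w'\in\Gamma$, say with $u<w$, and put $\beta=B(x)$. By Lemma~\ref{lem:three} we have $\beta=uw/(x+u+w)$ with $u\ge1$ and $w\ge1+\beta$. This quotient increases with $u$ and $w$, so $\beta\ge(1+\beta)/(x+2+\beta)$, that is, $\beta(x+1+\beta)\ge1$. If $x<3-5\beta$, we would get $4\beta(1-\beta)>1$, which is impossible.
\end{proof}

Taking convex combinations of the inequalities $t+\varphi(t)\ge1$ and $t+\varphi(t)\ge(3+4t)/5$, we obtain for every gap $t$
\begin{equation}\label{eq:lin}
A(t)\ge t+\varphi(t)\ge\max\Big\{1,\ \frac{3+4t}5,\ \frac{t+3/2}2,\ \frac{t+5/2}3\Big\}.
\end{equation}
The next two lemmas improve on Lemma~\ref{lem:gap} for certain differences of small elements of $\Gamma$.

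\begin{lem}\label{lem:dec}
Let $v,w\in\Gamma\setminus\{0\}$ with $v-w\notin\Gamma$. If $v$ is not a minimal generator, then $B(v-w)\ge\min\{2-w,\ 3-v\}$.
\end{lem}

\begin{proof}
Write $v=s+t$ with $s,t\in\Gamma\setminus\{0\}$. Neither summand equals $w$. Hence $B(s-w)\ge1-(s-w)_+$, and similarly for $t$. Since $s,t,w\ge1$, we have $(s-w)_++(t-w)_+\le(v-w-1)_+$. Lemma~\ref{lem:super}(a) at $x=-w$ now gives
\[
w+B(v-w)\ge B(s-w)+B(t-w)\ge2-(v-w-1)_+.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:gen}
Let $x$ be a gap, and let $v\le3$ be a minimal generator of $\Gamma$ with $x+v\in\Gamma$. Then
\[
B(x)\ge\psi(x):=\min\Big\{\frac12,\ 1-\frac x2\Big\}\qquad\text{or}\qquad 2A(x)>x+v.
\]
\end{lem}

\begin{proof}
We may assume $x<2$. We use induction on a component $S=S_1+S_2$ whose group contains $x$ and $v$. The generator $v$ lies in $S_1$ or in $S_2$, say in $S_1$. By induction we may assume $x\notin G_1$. Write $x+v=s_1+s_2$ with $s_i\in S_i$. If $x$ were in $G_2$, then $x-s_2=s_1-v=kL$ for some integer $k$. Here $k\ge0$ would give $x\in\Gamma$, and $k<0$ would contradict that $v$ is a minimal generator. So $x$ is of type I or II.

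Let $x=x_1+x_2$ be of type I; this case does not involve $v$. If one summand, say $x_2$, is at least $1$, then $x_1<1$ and \eqref{eq:sum} gives
\[
B(x)\ge\Big(1-\frac{x_2}3\Big)(1-x_1)=1-\frac x2+\frac{x_2(1+2x_1)-3x_1}6\ge1-\frac x2.
\]
Otherwise both summands are gaps smaller than $1$, and $B(x_i)\ge2/5$ by Lemma~\ref{lem:gap}. Then \eqref{eq:sum} with $\mu=2/5$ gives $L\,B(x)\ge\frac25(2L-x-\frac45)$. As $L\ge3$, we get $B(x)\ge(52-10x)/75\ge\psi(x)$.

Let $x=L-u-w$ be of type II and put $Q=L\,B(x)$. Since $x+v=(v-u)+w'$, there is an integer $k$ with $s_1=v-u-kL$ and $s_2=w'+kL$. Both $v-u$ and $w'$ are smaller than $L$, so $k=0$. Thus $w'\in\Gamma$ and $v-u\in\Gamma$. In particular either $u=v$ or $u$ is a gap.

If $u=v$, then \eqref{eq:prod} with $\lambda=(1-w)_+$ gives
\[
B(x)\ge\frac{v\max\{1,w\}}{x+v+w}\ge\frac v{x+v+1}.
\]
For $v\ge x+1$ this is at least $1/2$. For $v<x+1$ it gives $A(x)\ge\frac{(x+v)(x+1)}{x+v+1}>\frac{x+v}2$.

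From now on $u$ is a gap, and we show that $B(x)\ge\psi(x)$. Considering $x\le1$ and $x\ge1$ separately, one sees that $2L\psi(x)\le u+w+1$. So we are done whenever
\begin{equation}\label{eq:goal}
2Q\ge u+w+1.
\end{equation}
If $w$ is a gap, then \eqref{eq:prod} and \eqref{eq:lin} give
\[
Q\ge(w+\varphi(w))A(u)\ge w+\varphi(w)+A(u)-1\ge(u+w+1)/2.
\]
Hence we assume $w\in\Gamma$, so that $w\ge1$ and $Q=wA(u)+w'B(u')$. If $w\ge3/2$, then \eqref{eq:goal} holds, since $2Q\ge2A(u)+2(w-1)\ge u+2w-\frac12$. If $u'\ge5/2$, then $w\ge\frac52-x$, and \eqref{eq:lin} gives
\[
B(x)\ge\frac{wA(u)}{x+u+w}\ge\frac{(\frac52-x)A(u)}{u+\frac52}\ge\frac{5-2x}6\ge\psi(x).
\]
So let $w<3/2$ and $u'<5/2$. Then $u/L>1/6$. There are three possibilities for $u'$.

If $u'$ is a gap, then Lemma~\ref{lem:gap} and \eqref{eq:id} give $5Q\ge w(3+4u)+w'(3-u')=(3-x)L+3uw$. Hence $B(x)\ge(7-2x)/10\ge\psi(x)$.

If $u'\in\Gamma$ is not a minimal generator, then $B(x)=B(u'-w)\ge1/2$ by Lemma~\ref{lem:dec}.

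If $u'$ is a minimal generator, the induction hypothesis applies to $u,u'\in G_1$. It gives $2A(u)>L$ or $2A(u)\ge\min\{2u+1,u+2\}$. In the first case $B(x)\ge1/2$. In the second case, for $u\ge1$ we get $2Q\ge w(u+2)\ge u+w+1$, and for $u<1$ we get
\[
2Q\ge w(2u+1)=(2-x)L+(x+1)(L-3)+(1-u)(3-2w)\ge(2-x)L.\qedhere
\]
\end{proof}

We state the main result in the original units.

\begin{thm}\label{thm:second}
Let $\Gamma$ be a complete intersection numerical semigroup with minimal generators $n_1<\cdots<n_e$. If $\E(\Gamma,2)<n_1$, then every positive integer $z$ with $\#\Ap(\Gamma,z)=\E(\Gamma,2)$ has the form $z=n_j-n_i$ with $n_i<n_j<2\,\E(\Gamma,2)$. Consequently, in all cases,
\[
\E(\Gamma,2)=\min\Big(\{n_1\}\cup\big\{\,n_j-\#\big(\Ap(\Gamma,n_i)\cap\Ap(\Gamma,n_j)\big)\ \big|\ i<j\,\big\}\Big).
\]
\end{thm}

\begin{proof}
The formula follows from the first assertion by \eqref{eq:E2} and Lemma~\ref{lem:super}(b). To prove that assertion we rescale as above. Then $A(z)=1$ and all nonzero elements of $\Gamma$ are greater than $1$, so $z$ is a gap and $z<1$. It is enough to write $z$ as a difference of two elements of $\Gamma\cap(0,2)$, since these are minimal generators. Suppose that this is impossible.

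Choose a component $S=S_1+S_2$ with $z\in G\setminus(G_1\cup G_2)$. If $z=x_1+x_2$ were of type I, then \eqref{eq:sum} would give $B(z)\ge(1-x_2/L)(1-x_1)>1-z$, contrary to $A(z)=1$. So $z=L-u-w$ is of type II, and by symmetry we may assume $u<w$. Put $a=u\in G_1$ and $b=w'\in G_2$. Then
\[
z=b-a=a'-b',\qquad 0<a<b<a',\qquad 0<b'<a'.
\]
We add $Lz=a'b-ab'$ to both sides of \eqref{eq:key} and use $A(z)=1$. This gives
\begin{equation}\label{eq:main}
L\ge a'b+\big[a'\mu+(b'-2\mu)B(a)\big]+\big[a\lambda+(b-2\lambda)B(a')\big]
\end{equation}
for $0\le\mu\le B(b)$ and $0\le\lambda\le B(b')$. In particular $a'b\le L<2a'$, so $b<2$. By our assumption, at least one of $a,b$ is therefore a gap.

\smallskip
\emph{Step 1: if $b\le4/3$, then only one of $a,b$ is a gap.} Suppose that both are. Take $\lambda=0$ and $\mu=\varphi(b)$ in \eqref{eq:main}, and note that $B(a)\ge\varphi(a)\ge\mu$. Since $a'>b'\ge3-b$, we obtain
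\[
b>a=L-a'\ge(3-b)(b+\mu-1)+(3-b-2\mu)\mu.
\]
For $b\le1/2$ the right-hand side is $1-b^2>b$. For $1/2\le b\le4/3$ it is $b+(27b-17b^2-3)/25$, and the concave function $27b-17b^2-3$ is positive at both endpoints. Either case is contradictory. It follows in particular that $b>1$.

\smallskip
\emph{Step 2: $a',b'\in\Gamma$ and $a'\ge2$.} We use the identities
\[
b'(3-a)-a'(3-b)=a(3-b')-b(3-a')=(L-3)z\ge0.
\]
Take $\mu=0$ if $a$ is a gap, and $\mu=\varphi(b)$ otherwise. By Lemma~\ref{lem:gap}, the first bracket in \eqref{eq:main} is then at least $a'(3-b)/5$. Suppose that $a'$ or $b'$ is a gap. Taking $\lambda=0$ or $\lambda=\varphi(b')$ respectively, the second bracket is at least $b(3-a')/5$. Since $a'b>a'+b-1$ and $a'+b>L$, we get
\[
L\ge\tfrac35(a'b+a'+b)>\tfrac35(2L-1),
\]
contrary to $L\ge3$. So $a',b'\in\Gamma$, and then $a'\ge2$ by our assumption on $z$.

\smallskip
\emph{Step 3: bounds for $a'$ and $b$.} The estimate for the first bracket, together with $\lambda=0$, gives $L\ge a'(3+4b)/5$. As $L<a'+b$, we have $a'(4b-2)<5b$. Together with $a'\ge2$ and $b>1$, this yields
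\[
b<4/3,\qquad a'<5/2,\qquad b<\frac{2a'}{4a'-5}.
\]
Now $a'(2-b)\ge4-2b>b$. Also $(3-a')(4a'-5)\ge2$ for $2\le a'\le5/2$, so $a'(3-a')>b$. Therefore
\begin{equation}\label{eq:min}
\min\{2-b,\ 3-a'\}>b/a'.
\end{equation}
By Step 1, exactly one of $a,b$ is a gap. We exclude both cases.

\smallskip
\emph{Step 4: $b$ is a gap and $a\in\Gamma$.} With $\lambda=0$ and $\mu=B(b)$, inequality \eqref{eq:main} reads $L\ge a'A(b)$. If $b'$ is a minimal generator, Lemma~\ref{lem:gen} gives $A(b)\ge1+b/2$ or $2A(b)>L$. Since $a'\ge2$ and $a'+b>L$, both imply $a'A(b)>L$. If $b'$ is not a minimal generator, we apply \eqref{eq:equal} with $S_1$ and $S_2$ exchanged to get $L\,B(b'-a)=aA(b)>0$. By Lemma~\ref{lem:dec} and \eqref{eq:min},
\[
aA(b)/L\ge\min\{2-a,\ 3-b'\}>b/a'>a/a'.
\]
Again $a'A(b)>L$, a contradiction.

\smallskip
\emph{Step 5: $a$ is a gap and $b\in\Gamma$.} Here \eqref{eq:main} gives
\[
L\ge a'b+b'B(a)=Lz+b'A(a).
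\]
If $a'$ is a minimal generator, then both alternatives of Lemma~\ref{lem:gen} imply $B(a)\ge1-b/2$, because $b>\max\{1,a\}$ and $a'\ge2$. Hence $L\ge b'+b(a'-b'/2)>b'+b=L$, which is absurd. If $a'$ is not a minimal generator, then $L\,B(a'-b)=bA(a)>0$ by \eqref{eq:equal}. Lemma~\ref{lem:dec} and \eqref{eq:min} give $A(a)>L/a'$. Hence $1>z+b'/a'=1+z-z/a'>1$. This last contradiction completes the proof.
\end{proof}

From here on we use the original units.

\begin{cor}\label{cor:half}
Let $\Gamma\ne\N$ be a complete intersection with minimal generators $n_1<\cdots<n_e$. Then
\[
\E(\Gamma,2)\ge\min\Big\{n_1,\ \frac{n_2+1}2\Big\}\ge\frac{n_1}2+1.
\]
In particular $\E(\Gamma,2)=n_1$ whenever $n_2\ge2n_1-2$.
\end{cor}

\begin{proof}
If $\E(\Gamma,2)<n_1$, then $n_2<2\,\E(\Gamma,2)$ by Theorem~\ref{thm:second}.
\end{proof}

\begin{remark}
The theorem of \cite{FGHL} says that for telescopic semigroups the minimum in Theorem~\ref{thm:second} is $n_1$. It rests on the inequality $A(z)\ge n_1\lceil z/n_e\rceil$, which can be recovered quickly from \eqref{eq:equal}. If $n_i\N$ is glued to $S_1=\langle n_1,\ldots,n_{i-1}\rangle$ at $L=dn_i$, then
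\[
A(p+jn_i)=(1-j/d)A(p)+(j/d)A(p+dn_i)\quad\text{for }p\in G_1,\ 0\le j<d.
\]
So the inequality $A(z)\ge n_1\lceil z/n_i\rceil$ passes from $G_1$ to $G$. It holds on $G_1$ by induction, since $n_{i-1}<n_i$ and $A\ge0$.
\end{remark}

\section{Higher Feng-Rao numbers}\label{sec:higher}

A \emph{relative ideal} of a nonzero submonoid $S$ of $\N$ is a nonempty set $I\subseteq G(S)$, bounded below, with $I+S\subseteq I$. For $s\in S\setminus\{0\}$, the set $\Ap(I,s)=I\setminus(s+I)$ consists of the least element of $I$ in each class of $G(S)$ modulo $s$. Put $h_I(x)=\#\{y\in I\mid y\le x\}$.

Let $\Gamma$ be any numerical semigroup, of genus $g$. We call a relative ideal $I$ of $\Gamma$ \emph{normalized} if $h_I(x)=x+1-g$ for large $x$. Thus $\Gamma$ is normalized, and every relative ideal has a unique normalized translate. A normalized ideal lies in $\N$, since $y\in I$ implies $y+\Gamma\subseteq I$. Define
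\[
H_\Gamma(x)=\max\{h_I(x)\mid I\text{ a normalized relative ideal of }\Gamma\}.
\]
Clearly $H_\Gamma(x)\le H_\Gamma(x+1)\le H_\Gamma(x)+1$. Ideals were used to bound Feng-Rao numbers in \cite{BLV}; we need the following exact translation.

\begin{lem}\label{lem:ideal}
For every numerical semigroup $\Gamma$ and $r\ge1$ we have $\E(\Gamma,r)=\min\{x\mid H_\Gamma(x)\ge r\}$.
\end{lem}

\begin{proof}
Fix $a\ge2c$. Given $a\le a_1<\cdots<a_r$, let $N=\#\D(a_1,\ldots,a_r)$ and $J=\{-a_1,\ldots,-a_r\}+\Gamma$. Then $\D(a_1,\ldots,a_r)=\Gamma\cap(-J)$, and $J$ contains all integers $y\ge-c$. Hence $h_J(y)=N+g+y$ for $y\ge0$. So $J+N+2g-1$ is normalized, and it has at least $r$ elements not exceeding $N-(a+1-2g)$. Minimizing $N$ and using \eqref{eq:FM}, we get $H_\Gamma(\E(\Gamma,r))\ge r$.

Conversely, let $I$ be normalized with elements $y_r<\cdots<y_1\le x$, and take $a_i=a+x-y_i$. Then $J\subseteq I-a-x$. Comparing the counting functions at a large $y$ gives $N+g+y\le y+a+x+1-g$. Hence $\E(\Gamma,r)\le x$ by \eqref{eq:FM}.
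\end{proof}

We compare Ap\'ery sets by means of the classical convex order (see \cite{MOA}). For real random variables with finitely many values, write $X\preceq Y$ if
\[
\Av f(X-\Av X)\le\Av f(Y-\Av Y)\quad\text{for every convex }f\colon\mathbb R\to\mathbb R.
\]
A finite set is identified with a uniformly chosen element of it. Call $s\in S\setminus\{0\}$ \emph{good} for $S$ if $\Ap(I,s)\preceq\Ap(S,s)$ for every relative ideal $I$ of $S$. This notion is unchanged when $S$ and $s$ are divided by $\gcd(S)$.

\begin{lem}\label{lem:good}
Let $S$ be a nonzero submonoid of $\N$ and $s\in S\setminus\{0\}$.
\begin{enumerate}[(a)]
\item If $S$ is a numerical semigroup, then $s$ is good if and only if
\begin{equation}\label{eq:window}
\sum\nolimits_{x\in W}h_I(x)\le\sum\nolimits_{x\in W}h_S(x)
\end{equation}
for every normalized $I$ and every set $W$ of $s$ consecutive integers.
\item A sum of good elements is good.
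\item Let $s$ be good. Let $\delta\colon G(S)/s\Z\to\mathbb R$ satisfy $\delta(x+t)\le\delta(x)+t$ for all $x$ and all $t\in S$, and let $X$ be uniform in $G(S)/s\Z$. Then $\delta(X)\preceq\Ap(S,s)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $t\in\Z$ we have
\[
\sum_{x=t-s}^{t-1}h_I(x)=\sum_{x<t}\big(h_I(x)-h_I(x-s)\big)=\sum_{w\in\Ap(I,s)}(t-w)_+.
\]
Taking $t$ large shows that $\Ap(I,s)$ and $\Ap(S,s)$ have the same mean when $I$ is normalized. On a finite interval of integers, a convex function is an affine function plus a nonnegative combination of the convex functions $w\mapsto(t-w)_+$. This proves (a). Part (b) follows from (a) by dividing by $\gcd(S)$ and splitting $W$ into two intervals.

For (c), let $\theta\in[0,s)$. The set $I_\theta=\{x\in G(S)\mid x+\theta\ge\delta(x)\}$ is a relative ideal. Let $w_\theta(x)$ be its least element in the class of $x$ modulo $s$. If $\theta$ is uniform in $[0,s)$, then so is $w_\theta(x)+\theta-\delta(x)$. Hence $\delta(x)=\frac1s\int_0^sw_\theta(x)\,d\theta$. For convex $f$, Jensen's inequality gives
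\[
\Av f\big(\delta(X)-\Av\delta(X)\big)\le\frac1s\int_0^s\Av f\big(w_\theta(X)-\Av w_\theta(X)\big)\,d\theta.
\]
Since $w_\theta(X)$ is uniform in $\Ap(I_\theta,s)$ and $s$ is good, (c) follows.
\end{proof}

\begin{prop}\label{prop:good}
Every nonzero element of a complete intersection numerical semigroup is good.
\end{prop}

\begin{proof}
We prove this for every component $S$ by induction. If $S$ is cyclic, its relative ideals are its translates. Let $S=S_1+S_2$ be a gluing at $L$. By Lemma~\ref{lem:good}(b) and symmetry, it is enough to treat $s\in S_1\setminus\{0\}$.

Let $I$ be a relative ideal of $S$. For $q\in G_2/L\Z$, the set $I_q=I\cap(q+G_1)$ is a translate of a relative ideal of $S_1$. Let $\delta(q)$ be the mean of $\Ap(I_q,s)=I_q\setminus(s+I_q)$. For $t\in S_2$ we have $t+I_q\subseteq I_{q+t}$, and so $\delta(q+t)\le\delta(q)+t$. By induction $L$ is good for $S_2$. Thus Lemma~\ref{lem:good}(c) gives $\delta(X)\preceq\Omega$ for $X$ uniform in $G_2/L\Z$.

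Let $U$ and $V$ be uniform in $\Ap(S_1,s)$ and in $\Omega$, with $U,V,X$ independent. The set $\Ap(I,s)$ is the disjoint union of the sets $\Ap(I_q,s)$. These all have the same size, and $\Ap(I_q,s)\preceq U$ by induction. Conditioning first on $X$ and then on $U$, we obtain
\[
\Ap(I,s)\preceq\delta(X)+U\preceq V+U.
\]
By \eqref{eq:dec}, the variable $V+U$ is uniform in $\Ap(S,s)$.
\end{proof}

\begin{thm}\label{thm:all}
Let $\Gamma$ be a complete intersection numerical semigroup with multiplicity $m$. For every $r\ge1$,
\[
\rho_r-(\sqrt m-1)^2\le\E(\Gamma,r)\le\rho_r.
\]
\end{thm}

\begin{proof}
Put $x=\E(\Gamma,r)$. By Lemma~\ref{lem:ideal} we have $x\le\rho_r$, and there is a normalized $I$ with $h_I(x)\ge r$. For every integer $y$,
\[
h_I(y)\ge r-(x-y)_+\qquad\text{and}\qquad h_\Gamma(y)\le r-1+(y-\rho_r+1)_+.
\]
By Proposition~\ref{prop:good} and \eqref{eq:window}, every set $W$ of $m$ consecutive integers therefore satisfies
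\[
m\le\sum\nolimits_{y\in W}\big((x-y)_++(y-\rho_r+1)_+\big).
\]
The summand vanishes for $x\le y<\rho_r$, so $k=m-(\rho_r-x)$ is positive. Take $W=[x-i,\rho_r-1+j]$ with $i=\lfloor k/2\rfloor$ and $j=\lceil k/2\rceil$. Then
\[
m\le\frac{i(i+1)+j(j+1)}2\le\frac{(k+1)^2}4.
\]
Hence $\rho_r-x=m-k\le m+1-2\sqrt m$.
\end{proof}

We now turn to exact values. Let $\mathcal E(\Gamma)=\{\E(\Gamma,r)\mid r\ge1\}$. By Lemma~\ref{lem:ideal} the Feng-Rao numbers increase strictly with $r$, and $H_\Gamma$ is the counting function of $\mathcal E(\Gamma)$. In particular $\E(\Gamma,r)=\rho_r$ for all $r$ if and only if $\mathcal E(\Gamma)=\Gamma$.

\begin{thm}\label{thm:large}
Let $\Gamma_1$ be any numerical semigroup, of genus $g_1$. Let $d\ge2$ and $n$ be coprime integers with $n>d(2g_1+1)$, and let $\Gamma=d\Gamma_1+n\N$. Then
\[
\mathcal E(\Gamma)=d\,\mathcal E(\Gamma_1)+\{0,n,\ldots,(d-1)n\}.
\]
In particular, if $\mathcal E(\Gamma_1)=\Gamma_1$, then $\mathcal E(\Gamma)=\Gamma$.
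\end{thm}

\begin{proof}
Write $H=H_{\Gamma_1}$. We begin with the usual Clifford-type estimate. Let $J$ be a normalized ideal of $\Gamma_1$ and $h=h_J(y)$. Exactly $h^*=h-(y+1-g_1)$ integers greater than $y$ are missing from $J$. Suppose that $h,h^*\ge1$. The differences between these integers and the elements of $J$ up to $y$ are gaps of $\Gamma_1$, and they take at least $h+h^*-1$ values. So $h+h^*-1\le g_1$, which gives $h\le y/2+1$ and then $y\le2g_1-2$. It follows that
\begin{equation}\label{eq:cliff}
(y+1-g_1)_+\le h_J(y)\le y/2+1\ \text{ if }0\le y<2g_1,\qquad h_J(y)=(y+1-g_1)_+\ \text{ otherwise}.
\end{equation}
The same holds for $H$.

Fix $x\in\Z$ and put $x_j=\lfloor(x-jn)/d\rfloor$ for $0\le j<d$, so that $x_j-x_{j+1}\ge2g_1+1$. We have to prove that $H_\Gamma(x)=\sum_jH(x_j)$. Note that $n\in\Gamma_1$. If $J$ is a normalized ideal of $\Gamma_1$, then $I=\bigsqcup_j(dJ+jn)$ is a normalized ideal of $\Gamma$ with $h_I(x)=\sum_jh_J(x_j)$. At most one $x_j$ lies in $[0,2g_1)$, so by \eqref{eq:cliff} we can choose $J$ with $h_J(x_j)=H(x_j)$ for all $j$. Thus $H_\Gamma(x)\ge\sum_jH(x_j)$.

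Conversely, let $I$ be a normalized ideal of $\Gamma$. Write $I=\bigsqcup_j(dJ_j+w_j)$, where $J_j$ is a normalized ideal of $\Gamma_1$ and $w_j\equiv jn\pmod d$. Since $I$ is normalized, $\sum_j(w_j-jn)=0$. Since $n+I\subseteq I$, we have $w_{j+1}\le w_j+n$, with indices modulo $d$. Hence, if $v_0<\cdots<v_{d-1}$ are the $w_j$ in increasing order, then $v_{j+1}\le v_j+n$. Put $y_j=\lfloor(x-v_j)/d\rfloor$. Then
\[
h_I(x)\le\sum\nolimits_jH(y_j)\qquad\text{and}\qquad\sum\nolimits_jy_j=\sum\nolimits_jx_j.
\]
The sequence $v_j-jn$ is nonincreasing, so $y_j\le x_j$ up to some index and $y_j\ge x_j$ from there on. Therefore
\begin{equation}\label{eq:partial}
\sum\nolimits_{j<k}y_j\le\sum\nolimits_{j<k}x_j\quad\text{for }0\le k\le d.
\end{equation}

Suppose that $p$ of the $y_j$ are at least $2g_1$ and that $q$ of them lie in $[0,2g_1)$. Let $\varepsilon=\sum_{j<p}(x_j-y_j)\ge0$. By \eqref{eq:cliff} we have $\sum_{j<p}H(y_j)\le\sum_{j<p}H(x_j)-\varepsilon$, and $H(y_j)=0$ for $j\ge p+q$. It remains to show that
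\[
\sum H(y_j)\le\varepsilon+\sum H(x_j),
\]
where from now on the sums run over $p\le j<p+q$. This is clear for $q=0$. By \eqref{eq:partial} we have $\sum y_j\le\varepsilon+\sum x_j$, which settles $q=1$ because $H$ increases by steps of $0$ or $1$.

Let $q\ge2$. Every integer $y$ satisfies $y/2+1\le H(y)+(g_1+1-|y+1-g_1|)/2$, and the first and last terms alone give $\sum|x_j+1-g_1|\ge(q-1)(2g_1+1)$. Hence
\[
\sum H(y_j)\le\frac\varepsilon2+\sum\Big(\frac{x_j}2+1\Big)\le\frac\varepsilon2+\sum H(x_j)+\frac{1-(q-2)g_1}2\le\varepsilon+\sum H(x_j)+\frac12.
\]
The required inequality follows because both of its sides are integers.
\end{proof}

The example $\langle4,5,6\rangle=2\langle2,3\rangle+5\N$, whose second Feng-Rao number is $3$, shows that $2g_1+1$ cannot be replaced by $2g_1$. The case $\Gamma_1=\N$ is the main theorem of \cite{DFGL2}.

Let $\Gamma$ be free for the arrangement $(n_1,\ldots,n_e)$. This means that, with $d_i=\gcd(n_1,\ldots,n_i)$ and $c_i=d_{i-1}/d_i$, we have $c_i>1$ and $c_in_i\in\langle n_1,\ldots,n_{i-1}\rangle$ for $2\le i\le e$. The semigroups of plane branches are those which also satisfy $n_1<n_2$ and $c_in_i<n_{i+1}$ for $2\le i<e$; see \cite{Zar}.

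\begin{cor}\label{cor:branch}
Let $\Gamma$ be free for the arrangement $(n_1,\ldots,n_e)$, and suppose that
\[
n_{i+1}>\sum\nolimits_{j=2}^i(c_j-1)n_j-n_1+2d_i\quad\text{for }1\le i<e.
\]
Then $\E(\Gamma,r)=\rho_r$ for all $r$. This applies to the semigroup of every plane branch.
\end{cor}

\begin{proof}
Let $\Gamma_i=\langle n_1/d_i,\ldots,n_i/d_i\rangle$ have genus $g_i$. Then $\Gamma_{i+1}=c_{i+1}\Gamma_i+(n_{i+1}/d_{i+1})\N$. The genus formula for free semigroups \cite{KP} reads $d_i(2g_i-1)=\sum_{j=2}^i(c_j-1)n_j-n_1$. So the hypothesis says that $n_{i+1}/d_{i+1}>c_{i+1}(2g_i+1)$, and Theorem~\ref{thm:large} applies at each step, starting from $\Gamma_1=\N$.

For $i=1$ the hypothesis is $n_2>n_1$. For a plane branch and $2\le i<e$ it follows from $\sum_{j=2}^i(c_j-1)n_j<n_{i+1}-n_2$ and $2d_i\le n_1+n_2$.
\end{proof}

\section{Some examples}\label{sec:examples}

\subsection{Semigroups with few generators}

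A symmetric numerical semigroup with three minimal generators is a gluing $d\langle a,b\rangle+n\N$ with $1<a<b$; see \cite{RG}. For these, Theorem~\ref{thm:second} becomes a closed formula.

\begin{cor}\label{cor:three}
Let $\Gamma=d\langle a,b\rangle+n\N$ be a gluing with $1<a<b$. Put $\alpha=\min\{a,n/b\}$ if $b$ divides $n$, and $\alpha=a$ otherwise. Put $\beta=\min\{b,n/a\}$ if $a$ divides $n$, and $\beta=b$ otherwise. Then
\[
\E(\Gamma,2)=\min\big\{ad,\ n,\ \max\{ad,n\}-\alpha,\ \max\{bd,n\}-\beta\big\}.
\]
\end{cor}

\begin{proof}
By \eqref{eq:dec} we have $\Ap(\Gamma,ad)=\{ibd+jn\mid0\le i<a,\ 0\le j<d\}$. Such an element lies in $\Ap(\Gamma,n)$ if and only if $j=0$ and $ib-n\notin\langle a,b\rangle$. For $i<a$ the element $ib$ has only one factorization in $\langle a,b\rangle$, so there are $\alpha$ such elements. In the same way $\#(\Ap(\Gamma,bd)\cap\Ap(\Gamma,n))=\beta$. The remaining pair of generators contributes $bd-d\ge ad$ and can be omitted.
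\end{proof}

For instance $\E(\langle2a,2a+1,2a+2\rangle,2)=a+1$ for $a\ge2$. So Corollary~\ref{cor:half} is sharp.

\begin{ex}
The semigroup $\Gamma=\langle10,14,15,21\rangle$ is a gluing of $\langle10,15\rangle$ and $\langle14,21\rangle$ at $L=35$, and it is not free. By Theorem~\ref{thm:second} only the differences of $10$, $14$ and $15$ matter. Formula \eqref{eq:equal} gives $A(1)=15\cdot21/35=9$ and $A(4)=14\cdot25/35=10$. In the component $\langle10,15\rangle$ it gives $A(5)=15\cdot20/30=10$. Hence $\E(\Gamma,2)=9$.
\end{ex}

\subsection{Sharpness of the bound for higher Feng-Rao numbers}

Let $\Gamma=d\langle a,b\rangle+n\N$ be a gluing with multiplicity $m=ad$ and with $n-a\in\langle a,b\rangle$. Put $f=(d-1)n$. Formula \eqref{eq:equal} with $L=dn$, $u=m$ and $w=n$ gives $B(f-m)=a$. So $f\notin m+\Gamma$, and by Lemma~\ref{lem:super}(b) the ideal $J=\{m,f\}+\Gamma$ misses exactly $m-a$ elements of $\Gamma$. Thus $J-(m-a)$ is normalized. As $J$ contains the $r$ distinct elements $m+\rho_1,\ldots,m+\rho_{r-1},f$, Lemma~\ref{lem:ideal} gives
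\begin{equation}\label{eq:ex}
\E(\Gamma,r)\le\max\{m+\rho_{r-1},\ f\}-m+a\quad\text{for }r\ge2.
\end{equation}

\begin{ex}
For $d\ge2$ take $a=d$, $b=d^2-d+1$ and $n=a+b$. Then $m=d^2$, and $\Gamma=\langle m,\ m+1,\ (d-1)m+d\rangle$ is free. Choose $r$ with $\rho_r=(d-1)m$. Then $\rho_{r-1}\le(d-2)(m+1)$, so the maximum in \eqref{eq:ex} is $f=\rho_r+d-1$. Together with Theorem~\ref{thm:all}, this gives
\[
\E(\Gamma,r)=\rho_r-(d-1)^2=\rho_r-(\sqrt m-1)^2.
\]
\end{ex}

\begin{ex}
For $d\ge2$ take $a=d^2$, $b=a+1$ and $n=(2d-1)a+b$. Then $m=d^3$, and $\Gamma=\langle m,\ m+d,\ 2m+1\rangle$ is telescopic. Every element of $\Gamma$ lies in an interval $[jm,j(m+d)]$ with $j\in\N$. Choose $r$ with $\rho_r=(2d-2)m$. Then $\rho_{r-1}\le(2d-3)(m+d)$ and $f=\rho_r+d-1$. By \eqref{eq:ex},
\[
\rho_r-\E(\Gamma,r)>m-3m^{2/3}.
\]
So Theorem~\ref{thm:all} is asymptotically sharp already for telescopic semigroups.
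\end{ex}

The complete intersection hypothesis cannot be weakened to symmetry. The symmetric semigroup $\langle m,m+1,\ldots,2m-2\rangle$ has $\#\Ap(\Gamma,1)=3$, and for $m\ge5$ it violates the conclusions of both Corollary~\ref{cor:half} and Theorem~\ref{thm:all}.

\subsection{Generalized Hermitian semigroups}\label{sec:GH}

For $q\ge2$ and $k\ge3$ let
\[
\Gamma=\langle q^{k-1},\ q^{k-1}+q^{k-2},\ q^k+1\rangle=q^{k-2}\langle q,q+1\rangle+(q^k+1)\N.
\]
When $q$ is a prime power, this is the Weierstrass semigroup at infinity of the generalized Hermitian curve over $\mathbb F_{q^k}$. Its second Feng-Rao number was found in \cite{FGHL}. Here $2g_1+1=q^2-q+1<q^2$, so Theorem~\ref{thm:large} gives $\E(\Gamma,r)=\rho_r$ for all $r$.

\section{Application to AG codes}\label{sec:codes}

Let $\Gamma$ be the Weierstrass semigroup of a curve over a finite field at a rational point $P$. Let $C_a$ be the dual of the code obtained by evaluating the Riemann-Roch space of $aP$ at a set of other rational points. Its $r^{th}$ generalized Hamming weight $\mathrm d_r(C_a)$ is the least size of the support of an $r$-dimensional subcode. By \cite{HP} we have $\mathrm d_r(C_a)\ge\delta^r_{FR}(a+1)$. Combining this with \eqref{eq:FM} and the results above gives the following bounds.

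\begin{cor}\label{cor:codes}
Let $\Gamma$ be a complete intersection, $a\ge c$ and $1\le r\le\dim C_a$. Then
\[
\mathrm d_r(C_a)\ge a+2-2g+\E(\Gamma,r)\ge a+2-2g+\rho_r-(\sqrt m-1)^2,
\]
where $\E(\Gamma,2)$ is given by Theorem~\ref{thm:second}. If $\Gamma$ is as in Corollary~\ref{cor:branch} or Section~\ref{sec:GH}, then
\[
\mathrm d_r(C_a)\ge a+2-2g+\rho_r.
\]
\end{cor}

\begin{ex}
The generalized Hermitian curve over $\mathbb F_{16}$ with $q=2$ has $\Gamma=\langle8,12,17\rangle$ and $g=28$. The table shows how much is added to the Goppa bound $a-54$ for $a\ge56$. The middle row uses the value $\E(\Gamma,2)=8$ from \cite{FGHL} and the fact that the weights increase strictly. By \eqref{eq:FM}, the last row gives the exact Feng-Rao distances $\delta^r_{FR}(a+1)$ when $a\ge110$.
\begin{center}
\begin{tabular}{|c|cccccccc|}
\hline
$r$ & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9\\
\hline\hline
$\E(\Gamma,2)+r-2$ & 8 & 9 & 10 & 11 & 12 & 13 & 14 & 15\\
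\hline
$\E(\Gamma,r)$ & 8 & 12 & 16 & 17 & 20 & 24 & 25 & 28\\
\hline
\end{tabular}
\end{center}
\end{ex}

\end{document}
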